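\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\opJ}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[A PDMP sampler for critical Ising models]{A piecewise deterministic sampler without critical slowing down for Ising models at the spectral threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a piecewise deterministic Markov process that samples every Ising model on $n$ spins with interaction matrix $0\preceq J\preceq I$, in any external field, using $O(n\log n)$ single-site updates. The bound holds at the threshold $\|J\|=1$, where Glauber dynamics can need $n^{3/2}$ updates, and in a window of width of order $n^{-1/2}$ above it. When $J$ has constant diagonal and at most $\Delta$ nonzero entries per row, the running time is $\widetilde O(n\Delta)$. The proof combines a dimension-free entropy contraction estimate for processes with truncated bounces and a weighted transport inequality for the Hubbard--Stratonovich field.
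\end{abstract}
\maketitle

\section{Introduction}

Piecewise deterministic Markov processes (PDMPs), such as randomized Hamiltonian Monte Carlo (RHMC) \cite{BS}, the zigzag process \cite{BFR} and the bouncy particle sampler (BPS) \cite{BVD}, use a velocity variable to avoid the diffusive motion of reversible samplers. One of the original aims of such lifted dynamics \cite{DHN,TCV} was to overcome \emph{critical slowing down} in spin systems, and the zigzag process was obtained as the scaling limit of a lifted chain for the Curie--Weiss model \cite{BR}. The quantitative theory has since developed mainly for continuous targets. In particular, Lu and Wang \cite{LW} proved $L^2$ convergence rates that are explicit in the Poincar\'e constant and the dimension. In this paper we return to spin systems, and show that a PDMP removes critical slowing down for a general class of them.

The Ising model with a symmetric interaction matrix $J\in\RR^{n\times n}$, $n\ge2$, and external field $h\in\RR^n$ is the probability measure
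\[
 \nu(\sigma)\propto\exp\Bigl(\frac12\sigma^\top J\sigma+h\cdot\sigma\Bigr),\qquad \sigma\in\{-1,1\}^n.
\]
The diagonal of $J$ does not affect $\nu$, so we take $J\succeq0$. The entries of $J$ may have either sign. Sampling from $\nu$ has a computational threshold at $\|J\|=1$. Below it, Glauber dynamics mixes in $O(n\log n/(1-\|J\|))$ updates \cite{AJKPV,CE}, following the functional inequalities of \cite{BB,EKZ}. At any fixed distance above it, the problem is NP-hard \cite{GKK}; see also \cite{Kun}. At the threshold, Glauber dynamics mixes in $O(n^{3/2}\log n)$ updates \cite{CCYZ}, and the Curie--Weiss model $J=n^{-1}\mathbf 1\mathbf 1^\top$ shows that the exponent $3/2$ is sharp \cite{LLP,DLP}.

We now describe our process. Let $\ud\mu\propto e^{-U}\ud x$ be a probability measure on $\RR^d$ with
\begin{equation}\label{eqn:split}
 \nabla U(x)=Ax+\sum_{i=1}^nF_i(x),
\end{equation}
where $A$ is positive definite and the vector fields $F_i$ are bounded and continuous. Let $\kappa$ be the standard Gaussian law of the velocity $v\in\RR^d$, and let $\Pi_v$ denote integration in $v$ against $\kappa$. The generator is
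\begin{equation}\label{eqn:gen}
 \opL=\opL_0+\gamma(\Pi_v-I),\qquad \opL_0=v\cdot\nabla_x-Ax\cdot\nabla_v+\sum_{i=1}^n\opJ_i,
\end{equation}
with refreshment rate $\gamma>0$. To define the jump operators $\opJ_i$, fix positive numbers $r_i\ge\sup|F_i|$ and write
\[
 f_i=|F_i(x)|,\qquad e_i=F_i(x)/f_i,\qquad s_i=f_i/r_i\le1 .
\]
The operator $\opJ_i$ changes only the component $y=v\cdot e_i$ of the velocity, through three types of jumps:
\begin{itemize}
\item[(J1)] at rate $r_i$, replace $y$ by $\max\{y-s_i,\,-\sqrt{y^2+2E}\}$, where $E$ is standard exponential;
\item[(J2)] at rate $(v\cdot F_i)_+$, replace $y$ by $\max\{y-s_i\Xi,\,-y\}$, where $\Xi$ is uniform on $(0,1)$;
\item[(J3)] at rate $f_i^2/r_i$, replace $y$ by a standard Gaussian variable.
\end{itemize}
All random variables are drawn independently. Where $F_i(x)=0$, the jumps leave $v$ unchanged. Jump (J2) is the BPS reflection $y\mapsto-y$ truncated to a length at most $s_i$. Jump (J1) supplies the force lost in the truncation, so that $\pi=\mu\otimes\kappa$ is exactly invariant. We call the evolution between two refreshments a \emph{flight}.

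For the Ising model we take $d=n$, choose $A$ and vectors $a_1,\dots,a_n$ with $J_{ij}=a_i^\top A^{-1}a_j$, and set
\begin{equation}\label{eqn:HS}
 u_i(x)=a_i\cdot x+h_i,\qquad U(x)=\frac12x^\top Ax-\sum_{i}\log\cosh u_i(x),\qquad F_i(x)=-a_i\tanh u_i(x).
\end{equation}
This is the Hubbard--Stratonovich transformation: the joint law proportional to $\exp(-\frac12x^\top Ax+\sum_i\sigma_iu_i(x))$ has marginals $\mu$ and $\nu$. To \emph{read out} a configuration from $x$, we draw independent spins with means $\tanh u_i(x)$. This maps $\mu$ to $\nu$. We call a jump of $\opJ_i$ an \emph{update of site $i$}. Like a Glauber update, it inspects one local field and acts on the others through one column of a fixed matrix, here $(a_j\cdot a_i)_j$.

Our goal is to bound the number of updates needed from a cold start, uniformly up to the threshold. The $L^2$ estimates of \cite{ADNR,LW,EL} do not suffice for this, since the initial $\chi^2$-divergence can be exponential in $n$. We therefore work with relative entropy. Lu \cite{Lu} proved sharp entropy decay for underdamped Langevin dynamics by pairing the velocity with the Brenier displacement. This was extended to RHMC in \cite{MW}; see also \cite{MSWW}. For BPS and the zigzag process uniform entropy decay fails \cite{MW}, and Lu and Luo \cite{LL} proved decay for BPS up to a remainder, at a rate depending on the dimension. We use Lu's test function and his Gaussian entropy duality estimate. As in \cite{LL}, we treat the difference between the force exerted by the jumps and the true force as an error term.

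The construction also has precedents. The convexity of \eqref{eqn:HS} below the threshold is the observation of \cite{BB}, and Hamiltonian Monte Carlo was applied to such potentials in \cite{ZSSG}. Keeping a Gaussian force in the flow is the idea of the Boomerang sampler \cite{BGKR}. Exact velocity jump processes with small jumps were introduced in \cite{MRZ}. Our jumps differ from theirs in having bounded length, and are derived from slice sampling \cite{Neal}.

\subsection*{Notations}
The letters $c$ and $C$ denote positive universal constants that may change from line to line. We write $\|\cdot\|$ for the operator norm, $W_2$ for the quadratic Wasserstein distance, and $H(\rho)=\KL(\rho\,\|\,\mu)$. We call $\rho$ \emph{regular} if $\log(\mathrm d\rho/\mathrm d\mu)$ is bounded. The Bregman divergence of a function $g$ is
\[
 D_g(y,x)=g(y)-g(x)-\nabla g(x)\cdot(y-x).
\]
By \emph{entropy duality} we mean the inequality $\int g\ud p\le\KL(p\,\|\,q)+\log\int e^g\ud q$. We set
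\[
 \tau_i=J_{ii},\qquad \delta_i=\tau_i+n^{-1/2},\qquad \omega(t)=\min\{t^2,1\},\qquad \ell(t)=\min\{t^2,|t|\}.
\]
Running times count real arithmetic operations, evaluations of elementary functions, and draws of scalar uniform or Gaussian variables.

\subsection{Assumptions and Main Results}
We make one assumption on $J$ and none on $h$. Here $c_*>0$ is a sufficiently small universal constant.

\begin{assumption}\label{ass:J}
The interaction matrix satisfies $0\preceq J\preceq I+c_*\diag(\delta_1,\dots,\delta_n)$.
\end{assumption}

This includes every $J\succeq0$ with $\|J\|\le1+c_*n^{-1/2}$. The scale $n^{-1/2}$ is the width of the critical window of the Curie--Weiss model \cite{DLP}; see \cite{GSV} for the critical window of the computational problem. That the diagonal of $J$ allows one to go past the threshold was observed for Glauber dynamics in \cite{AKV}.

\begin{theorem}\label{thm:main}
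Under Assumption~\ref{ass:J}, there are explicit choices of $A$, $a_i$ and $r_i$, depending only on $J$, such that the following holds for every $h\in\RR^n$ and $k\ge1$. Run the process \eqref{eqn:gen}, \eqref{eqn:HS} with $\gamma=1$ from $N(0,A^{-1})\otimes\kappa$, and let $\nu_k$ be the law of the configuration read out after $k$ flights. Then
\begin{equation}\label{eqn:main}
 \KL(\nu_k\,\|\,\nu)\le n\,e^{-ck},\qquad \E[\text{number of site updates in these flights}]\le13\,nk .
\end{equation}
Moreover, for $\varepsilon\in(0,\frac12)$, a sample within total variation distance $\varepsilon$ of $\nu$ can be generated in expected time
\begin{enumerate}
\item[(a)] $O(n\Delta\log^2(n/\varepsilon))$, if $J$ has constant diagonal and at most $\Delta\ge1$ nonzero entries in each row;
\item[(b)] $O(n^2\log^2(n/\varepsilon))$ in general, after a preprocessing of $J$ that consists of two spectral decompositions and $O(n^3)$ further operations.
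\end{enumerate}
\end{theorem}

Part (a) covers the spectral condition for interactions without self-coupling. If $J^0$ has zero diagonal and $\lambda_{\max}(J^0)-\lambda_{\min}(J^0)\le1$, the input is $J=J^0-\lambda_{\min}(J^0)I$. No factorization of $J$ is needed, and for dense $J$ the running time is nearly linear in the size of the input. Table~\ref{tab} compares the update counts.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
 & $\|J\|\le1-\eta$ & $\|J\|=1$\\ \hline\hline
Glauber dynamics, upper bound & $O(\eta^{-1}n\log n)$ & $O(n^{3/2}\log n)$\\ \hline
Glauber dynamics, worst case & $\Omega(n\min\{\eta^{-1},\sqrt n\})$ & $\Omega(n^{3/2})$\\ \hline
Theorem~\ref{thm:main} & $O(n\log n)$ & $O(n\log n)$
\end{tabular}
\smallskip
\caption{Number of single-site updates for constant accuracy. The bounds for Glauber dynamics are from \cite{AJKPV,CE,CCYZ,LLP,DLP}.}\label{tab}
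\end{table}

To our knowledge, no sampler for this class was known to avoid the $n^{3/2}$ cost at the threshold. The lifted chain of \cite{TCV,BR} does so for the Curie--Weiss model, which reduces to a single variable. Miao \cite{Miao} recently gave a nearly linear time sampler for zero-field ferromagnets at the tree uniqueness threshold. That result and ours are incomparable: we allow arbitrary signs and fields, but on bounded-degree graphs the tree threshold lies beyond Assumption~\ref{ass:J}.

\smallskip
The proof rests on one observation. Replacing the force $F_i$ by jumps of length $|F_i|/r_i$ creates a friction of order $F_iF_i^\top/r_i$. With $r_i\approx1$, that is, with one update per site and unit time, the total friction for \eqref{eqn:HS} is of order
\[
 \sum_i\tanh^2(u_i)\,a_ia_i^\top,\qquad\text{while}\qquad \nabla^2U=\Bigl(A-\sum_ia_ia_i^\top\Bigr)+\sum_i\tanh^2(u_i)\,a_ia_i^\top .
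\]
If $\|J\|\le1$, the matrix in parentheses is positive semidefinite. The friction is then dominated by the Hessian, so it is small along the flat directions that slow Glauber dynamics down. We make the velocity so large in these directions that they are crossed in unit time. The resulting fast linear oscillation is integrated exactly and costs no updates.

\section{Proofs}

We begin with an entropy estimate for the general process \eqref{eqn:gen}. Let $P$ be the Markov kernel of the position over one flight, started with a fresh Gaussian velocity.

\begin{theorem}\label{thm:ent}
Let $U$ satisfy \eqref{eqn:split}. Suppose there are $m,b>0$ such that for every regular $\rho$, with Brenier map $T$ from $\rho$ to $\mu$ and $\theta(x)=x-T(x)$,
\begin{equation}\label{eqn:T}
 \int|\theta|^2\ud\rho\le\frac2mH(\rho),\qquad
 \int\sum_i\frac{(\theta\cdot F_i)^2}{r_i}\ud\rho\le bH(\rho),\qquad
 \int D_U(T(x),x)\ud\rho\ge-\frac14H(\rho).
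\end{equation}
Then for every $\gamma>0$ and every $\rho$ with $H(\rho)<\infty$,
\begin{equation}\label{eqn:contr}
 H(\rho P)\le\Bigl(1-\frac{c}{1+b\gamma+\gamma^2/m}\Bigr)H(\rho).
\end{equation}
The expected number of jumps in the flight is at most $4\gamma^{-1}\sum_ir_i+H(\rho)-H(\rho P)$.
\end{theorem}

When $b\lesssim m^{-1/2}$, the rate per unit time given by \eqref{eqn:contr} is of order $m\gamma/(\sqrt m+\gamma)^2$. This matches the $L^2$ rate of \cite{LW} for RHMC with a convex potential. We need three lemmas. The first describes the jumps; $\varphi$ denotes the standard Gaussian density on $\RR$.

\begin{lemma}\label{lem:jump}
Fix $i$ and $x$ with $F_i(x)\ne0$, and view $\opJ_i$ as an operator on functions of $y=v\cdot e_i$. For $g$ of polynomial growth,
\begin{equation}\label{eqn:balance}
 \int(\opJ_ig)\,\varphi\ud y=-f_i\int y\,g(y)\,\varphi(y)\ud y,
\end{equation}
and this remains true if \textup{(J3)} is omitted. Moreover,
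\begin{equation}\label{eqn:drift}
 \opJ_iy=-f_i-\frac{f_i^2}{r_i}\beta_i(x,y),\qquad\text{where}\quad |\beta_i|\le1+2|y|\quad\text{and}\quad \log\int e^{t\beta_i}\varphi\ud y\le C_1t^2
\end{equation}
for all $t\in\RR$, with a universal constant $C_1$.
\end{lemma}

\begin{proof}
We drop the index $i$. Consider the pairs $(q,z)$ for which
\[
 (y^-,y^+):=(-q,q)\cap(z-s,z)
\]
is nonempty, with the measure $\ud\lambda=r\,q\varphi(q)\ud q\ud z$.

On $\{z<q\}$ we have $y^+=z$. Since $\int_{|y|}^\infty q\varphi(q)\ud q=\varphi(y)$, the point $y=y^+$ has intensity $r\varphi(y)$. Given $y$, the variable $q$ has the law of $\sqrt{y^2+2E}$, and $y^-=\max\{y-s,-q\}$. On $\{z>q\}$ we have $y^+=q$. Here $y=y^+$ has intensity $fy_+\varphi(y)$, the variable $z$ is uniform on $(y,y+s)$, and $y^-=\max\{z-s,-y\}$. Thus the image of $\lambda$ under $(y^+,y^-)$ is the intensity of the jumps (J1) and (J2) out of $\varphi$.

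For each $t$, the set $\{y^-<t<y^+\}=\{q>|t|,\ t<z<t+s\}$ has measure $f\varphi(t)$. Hence for $g\in C_b^1$,
\[
 \int\bigl(g(y^-)-g(y^+)\bigr)\ud\lambda=-f\int g'\varphi\ud y=-f\int yg\varphi\ud y .
\]
This is an identity between signed measures with all moments finite, so it extends to $g$ of polynomial growth. Since (J3) preserves $\varphi$, we obtain \eqref{eqn:balance}.

With $q=\sqrt{y^2+2E}$, the drift is
\[
 -\opJ y=r\,\E\min\{s,y+q\}+fy_+\,\E\min\{s\Xi,2y\}+fsy .
\]
We have $y+q\ge0$ and $\mathbb P(y+q<s)\le\mathbb P(q<|y|+s)\le s|y|+s^2/2$. So the first term lies between $f-fs(1+|y|)$ and $f$, and the second lies between $0$ and $fs|y|$. As $fs=f^2/r$, this gives $|\beta|\le1+2|y|$. Taking $g(y)=y$ in \eqref{eqn:balance} gives $\int\beta\varphi\ud y=0$. Thus $\beta$ is centered and sub-Gaussian with a universal constant.
\end{proof}

\begin{lemma}\label{lem:inv}
The process generated by $\opL_0$, with or without the jumps \textup{(J3)}, is nonexplosive and preserves $\pi$.
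\end{lemma}

\begin{proof}
The linear flow $\Psi_t$ preserves $(|v|^2+x^\top Ax)^{1/2}$. The jumps (J1) and (J3) have bounded rates. The jumps (J2) increase this quantity by at most $1$, at a rate at most linear in it. Comparison with a linear birth process excludes explosion.

Identify $\pi$ with its density. Let $\Lambda(z)$ be the total jump rate at $z=(x,v)$, and let $\mathcal Q\pi$ be the density of arrivals by jumps out of $\pi$. By \eqref{eqn:balance} and \eqref{eqn:split},
\[
 \mathcal Q\pi-\Lambda\pi=-\Bigl(v\cdot\sum_iF_i\Bigr)\pi=(v\cdot\nabla_x-Ax\cdot\nabla_v)\pi .
\]
Integrating along the flow gives
\[
 \pi(z)=e^{-\int_0^t\Lambda(\Psi_{-u}z)\ud u}\,\pi(\Psi_{-t}z)+\int_0^te^{-\int_0^s\Lambda(\Psi_{-u}z)\ud u}\,(\mathcal Q\pi)(\Psi_{-s}z)\ud s .
\]
Since the flow preserves volume, this is the last-jump decomposition of the forward equation. By iteration, $\pi$ dominates the law at time $t$ of the process started from $\pi$, restricted to paths with at most $j$ jumps, for every $j$. By nonexplosion $\pi$ dominates the whole law, and so equals it.
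\end{proof}

Let $\bar p$ be the law of $(x,v)$ at the end of a flight started from $\rho\otimes\kappa$, before the refreshment. Thus $\bar p=\int_0^\infty\gamma e^{-\gamma t}p_t\ud t$, where $p_t$ is the law of the process generated by $\opL_0$. The position marginal of $\bar p$ is $\bar\rho=\rho P$. Let $k(x)$ and $k_i(x)$ be the relative entropies, with respect to standard Gaussians, of the conditional laws of $v$ and of $v\cdot e_i$ given $x$ under $\bar p$. Set
\[
 \mathcal K=\int k\ud\bar\rho,\qquad \D=\sum_i\int\frac{f_i^2}{r_i}\,k_i\ud\bar\rho .
\]

\begin{lemma}\label{lem:diss}
If $H(\rho)<\infty$, then $\mathcal K+\gamma^{-1}\D\le H(\rho)-H(\bar\rho)$.
\end{lemma}

\begin{proof}
Let $R=\sum_ir_i$ and let $\Pi_i$ resample $v\cdot e_i$. The jumps (J3) amount to applying, at rate $R$, the Markov kernel
\[
 \Theta=I+\frac1R\sum_i\frac{f_i^2}{r_i}(\Pi_i-I).
\]
Relative entropy with respect to a product measure is superadditive, so $\Pi_i$ lowers $k(x)$ by at least $k_i(x)$. By convexity, $\KL(\bar p\Theta\,\|\,\pi)\le\KL(\bar p\,\|\,\pi)-\D/R$.

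Let $\Theta'$ be the kernel that runs the process without (J3) for an exponential time of rate $\gamma+R$. Decomposing the flight at the last application of $\Theta$ gives
\[
 \bar p=\Bigl(\frac{\gamma}{\gamma+R}\,\rho\otimes\kappa+\frac R{\gamma+R}\,\bar p\Theta\Bigr)\Theta' .
\]
By Lemma~\ref{lem:inv}, $\Theta'$ preserves $\pi$ and $\KL(\bar p\,\|\,\pi)\le H(\rho)<\infty$. Data processing and convexity yield
\[
 (\gamma+R)\KL(\bar p\,\|\,\pi)\le\gamma H(\rho)+R\,\KL(\bar p\,\|\,\pi)-\D .
\]
The lemma follows from the chain rule $\KL(\bar p\,\|\,\pi)=H(\bar\rho)+\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
It suffices to prove \eqref{eqn:contr} for regular $\rho$. Indeed, truncating $\mathrm d\rho/\mathrm d\mu$ to $[1/j,j]$ and normalizing gives regular laws $\rho_j\to\rho$ in total variation with $H(\rho_j)\to H(\rho)$, and $H$ is lower semicontinuous. For regular $\rho$, Lemma~\ref{lem:inv} shows that all $p_t$, and $\bar p$, lie between two fixed positive multiples of $\pi$. In particular $\bar\rho$ is regular and $\bar p$ has Gaussian tails.

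Let $\theta$ be a smooth compactly supported vector field. We apply Dynkin's formula to $v\cdot\theta(x)$, which has mean zero under $\rho\otimes\kappa$. This gives $\int\opL_0(v\cdot\theta)\ud\bar p=\gamma\int v\cdot\theta\ud\bar p$. By \eqref{eqn:drift} and \eqref{eqn:split},
\begin{equation}\label{eqn:virial}
 0=\int\Bigl(v^\top(\nabla\theta)v-\theta\cdot\nabla U-\gamma\,v\cdot\theta-\sum_i\frac{f_i^2}{r_i}(\theta\cdot e_i)\beta_i\Bigr)\ud\bar p .
\end{equation}

Now let $T=\nabla\Phi$ be the Brenier map from $\bar\rho$ to $\mu$, and let $\theta=x-T$. The convex function $\Phi$ is finite on $\RR^d$ because $\bar\rho$ has full support. Hence $\theta$ is locally bounded, and it lies in $L^2(\bar\rho)$. Let $\nabla T$ denote the Alexandrov Hessian of $\Phi$.

Apply \eqref{eqn:virial} to $\chi(x/L)\theta_\eta(x)$, where $\theta_\eta$ is a mollification of $\theta$ and $0\le\chi\le1$ is a smooth cutoff equal to $1$ near the origin. Let $\eta\to0$ and then $L\to\infty$. We have $\nabla\theta_\eta\preceq I$ and $\nabla\theta_\eta\to I-\nabla T$ almost everywhere, so Fatou's lemma applies to the term containing $\nabla\theta_\eta$. The term containing $\nabla\chi$ is at most $L^{-1}\sup|\nabla\chi|\int|v|^2|\theta|\ud\bar p$ after the first limit, and so vanishes in the second. The other terms converge by dominated convergence. Therefore
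\begin{equation}\label{eqn:virial2}
 0\le\int\bigl(v^\top(I-\nabla T)v-\theta\cdot\nabla U\bigr)\ud\bar p-\gamma\int v\cdot\theta\ud\bar p-\sum_i\int\frac{f_i^2}{r_i}(\theta\cdot e_i)\beta_i\ud\bar p .
\end{equation}
We estimate the three terms by entropy duality in $v$ at fixed $x$, and use \eqref{eqn:T} for $\bar\rho$.

By \cite[Theorem 4.4]{Mc}, almost everywhere $\nabla T\succ0$ and
\[
 \log\frac{\mathrm d\bar\rho}{\mathrm d\mu}(x)=U(x)-U(T(x))+\log\det\nabla T(x).
\]
Since $\int\exp(\frac12v^\top(I-\nabla T)v)\ud\kappa=(\det\nabla T)^{-1/2}$, we obtain
\begin{align*}
 \E[v^\top(I-\nabla T)v\mid x]-\theta\cdot\nabla U&\le2k(x)-\log\det\nabla T-\theta\cdot\nabla U\\
 &=2k(x)-\log\frac{\mathrm d\bar\rho}{\mathrm d\mu}(x)-D_U(T(x),x).
\end{align*}
So the first term of \eqref{eqn:virial2} is at most $2\mathcal K-\frac34H(\bar\rho)$.

Next, $|\E[v\mid x]|^2\le2k(x)$. So the second term is at most
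\[
 2\gamma\sqrt{\mathcal KH(\bar\rho)/m}\le\frac14H(\bar\rho)+\frac{4\gamma^2}m\mathcal K .
\]

Finally, \eqref{eqn:drift} gives $-(\theta\cdot e_i)\E[\beta_i\mid x]\le t^{-1}k_i(x)+C_1t(\theta\cdot e_i)^2$ for every $t>0$. With $t=1/(4C_1b)$, the third term is at most
\[
 \frac\D t+C_1t\int\sum_i\frac{(\theta\cdot F_i)^2}{r_i}\ud\bar\rho\le4C_1b\,\D+\frac14H(\bar\rho).
\]

Adding the three bounds and applying Lemma~\ref{lem:diss}, we get
\[
 \frac14H(\bar\rho)\le\Bigl(2+\frac{4\gamma^2}m+4C_1b\gamma\Bigr)\bigl(H(\rho)-H(\bar\rho)\bigr),
\]
which implies \eqref{eqn:contr}.

For the jump count, let $\rho$ be any law of finite entropy. The expected number of jumps is $\gamma^{-1}$ times the mean jump rate under $\bar p$. The jumps (J1) and (J3) of $\opJ_i$ have total rate at most $2r_i$. Entropy duality for the $1$-Lipschitz function $y_+$ gives
\[
 \E[(v\cdot F_i)_+\mid x]\le f_i\bigl(1+\sqrt{2k_i}\bigr)\le2r_i+\frac{f_i^2}{r_i}k_i .
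\]
The expected number is therefore at most $\gamma^{-1}(4\sum_ir_i+\D)$, and Lemma~\ref{lem:diss} completes the proof.
\end{proof}

We turn to the Ising model. To leave room for a shift of the diagonal in Section~\ref{sec:sim}, we put $c_0=2c_*\le\frac13$ and work under the weaker condition
\begin{equation}\label{eqn:weak}
 0\preceq J\preceq\diag(1/w_1,\dots,1/w_n),\qquad w_i=(1+c_0\delta_i)^{-1}.
\end{equation}
The diagonal entries of \eqref{eqn:weak} give $\tau_i\le2$. Hence $\delta_i\le3$, $w_i\ge\frac12$ and $\|J\|\le2$. The next lemma fixes the parameters of the process.

\begin{lemma}\label{lem:norm}
Under \eqref{eqn:weak}, there are $A\succeq\frac18I$ and $a_1,\dots,a_n\in\RR^n$ such that $J_{ij}=a_i^\top A^{-1}a_j$, the matrix $N=A-\sum_iw_ia_ia_i^\top$ is positive semidefinite, and
\begin{equation}\label{eqn:norm}
 N+\sum_i\delta_ia_ia_i^\top\succeq\frac13I,\qquad\sum_i\delta_ia_ia_i^\top\preceq2I,\qquad\sum_i|a_i|^2\le4n .
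\end{equation}
The matrix $A$ has $O(\log n)$ distinct eigenvalues. If all $\delta_i$ equal $\delta$, one can take $A=\delta^{-1}I$.
\end{lemma}

\begin{proof}
Let $b_i$ be the columns of $J^{1/2}$, so that $\sum_ib_ib_i^\top=J$. Condition \eqref{eqn:weak} says that $N_0=I-\sum_iw_ib_ib_i^\top\succeq0$. Set $Q=N_0+\sum_i\delta_ib_ib_i^\top$. Since $\delta_i\le\delta_i/w_i\le6$,
\[
 \min\{1,\min_i\delta_i\}\,I\preceq Q\preceq6I .
\]
The decomposition $I=N_0+\sum_iw_ib_ib_i^\top$ and the Cauchy--Schwarz inequality give
\[
 (y\cdot z)^2\le(y^\top Qy)\Bigl(z^\top N_0z+\sum_i\delta_i^{-1}(b_i\cdot z)^2\Bigr).
\]
Taking $y=Q^{-1}z$ shows that $Q^{-1}\preceq I+\sum_i\delta_i^{-1}b_ib_i^\top$. Therefore
\[
 \sum_ib_i^\top Q^{-1}b_i=\tr(Q^{-1}J)\le\tr J+\|J\|\sum_i\frac{\tau_i}{\delta_i}\le4n .
\]
Let $M$ be obtained from $Q$ by rounding each eigenvalue up to an integer power of $2$. If all $\delta_i$ equal $\delta$, let $M=\delta I$ instead. In both cases
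\[
 n^{-1/2}I\preceq M\preceq8I,\qquad M\preceq3Q,\qquad\sum_i\delta_ib_ib_i^\top\preceq2M,\qquad\sum_ib_i^\top M^{-1}b_i\le4n .
\]
Now take $A=M^{-1}$ and $a_i=M^{-1/2}b_i$, so that $N=M^{-1/2}N_0M^{-1/2}$.
\end{proof}

We use these parameters from now on, together with $r_i=\max\{1,|a_i|\}$. By \eqref{eqn:norm}, $\sum_ir_i\le3n$. The proof of the following lemma is deferred to Section~\ref{sec:T}.

\begin{lemma}\label{lem:T}
If $c_0$ is a sufficiently small universal constant, then the potential \eqref{eqn:HS} satisfies \eqref{eqn:T} with universal constants $m$ and $b$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho_0=N(0,A^{-1})$. Under $\rho_0$ we have $a_i\cdot x=b_i\cdot\xi$, where $\xi=A^{1/2}x$ is standard Gaussian. The function $g(\xi)=\sum_i\log\cosh(b_i\cdot\xi+h_i)$ satisfies $|\nabla g|^2\le n\|J\|\le2n$. By Gaussian concentration,
\[
 H(\rho_0)=\log\E e^{g-\E g}\le n .
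\]
Theorem~\ref{thm:ent} and Lemma~\ref{lem:T} give $H(\rho_0P^k)\le ne^{-ck}$, and reading out the spins does not increase relative entropy. The jump counts in Theorem~\ref{thm:ent} telescope, so their sum over $k$ flights is at most $12nk+H(\rho_0)\le13nk$. This proves \eqref{eqn:main}. The running times (a) and (b) are proved in Section~\ref{sec:sim}.
\end{proof}

\subsection{The transport inequality}\label{sec:T}
All constants in this subsection are independent of $c_0\in(0,\frac13]$. We work with the symmetric cost
\[
 G(x,y)=\sum_i\bigl(u_i(x)-u_i(y)\bigr)^2\bigl(\omega(u_i(x))+\omega(u_i(y))\bigr),
\]
and we use repeatedly that $\omega(p)\le2\omega(u)+2\omega(u+p)$ for all $u,p\in\RR$.

\begin{lemma}\label{lem:breg}
We have $-2c_0I\preceq\nabla^2U\preceq A$, and
\begin{equation}\label{eqn:breg}
 D_U(y,x)\ge\frac12(y-x)^\top N(y-x)+c\,G(x,y)-c_0|y-x|^2 .
\end{equation}
\end{lemma}

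\begin{proof}
Let $\psi(u)=u^2/2-\log\cosh u$, so that $\psi''=\tanh^2$. Up to an affine function,
\[
 U(x)=\frac12x^\top Nx+\sum_i\psi(u_i(x))-\frac12\sum_i(1-w_i)(a_i\cdot x)^2 .
\]
Since $1-w_i\le c_0\delta_i$, \eqref{eqn:norm} gives $\sum_i(1-w_i)a_ia_i^\top\preceq2c_0I$. This proves the lower bound on $\nabla^2U$. The upper bound is clear from \eqref{eqn:HS}. It remains to show that
\[
 D_\psi(u+p,u)=p^2\int_0^1(1-t)\tanh^2(u+tp)\ud t\ge c\,p^2\omega(L),\qquad L=\max\{|u|,|u+p|\}.
\]
If the set of $t\in[0,1]$ with $|u+tp|<L/8$ is nonempty, then $|p|\ge7L/8$, so this set has length at most $2/7$. The integral is therefore at least $(\frac12-\frac27)\tanh^2(L/8)\ge c\,\omega(L)$.
\end{proof}

The weight $\omega(u_i)$ vanishes on a hyperplane. The next lemma recovers what is lost near that hyperplane at the cost of a derivative.

\begin{lemma}\label{lem:hardy}
Let $\zeta$ be a smooth vector field whose Jacobian $Z=\nabla\zeta$ is symmetric with $Z\succ-I$. Set $\mathcal R(Z)=\tr Z-\log\det(I+Z)\ge0$. Then
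\[
 \int\sum_i\tau_i(a_i\cdot\zeta)^2\ud\mu\le C\int\bigl(G(x,x+\zeta)+\mathcal R(Z)\bigr)\ud\mu .
\]
\end{lemma}

\begin{proof}
We start in one dimension. If $V''\le1$ and $\alpha:\RR\to[0,1]$ is locally Lipschitz, then
\begin{equation}\label{eqn:1d}
 \int_{-1}^1\alpha^2e^{-V}\ud t\le C\int_{|t|\ge1}\alpha^2e^{-V}\ud t+C\int_\RR\ell(\alpha')e^{-V}\ud t .
\end{equation}
To see this, fix $t\in[-1,1]$ and choose a sign $\varsigma$ with $\varsigma V'(t)\le0$. Then $V(t+\varsigma s)\le V(t)+9/2$ for $s\in[0,3]$. For $s\in[2,3]$ we have $|t+\varsigma s|\ge1$, and
\[
 |\alpha(t)-\alpha(t+\varsigma s)|^2\le\min\Bigl\{1,\Bigl(\int_0^3|\alpha'(t+\varsigma u)|\ud u\Bigr)^2\Bigr\}\le6\int_0^3\ell\bigl(\alpha'(t+\varsigma u)\bigr)\ud u .
\]
The last step follows by splitting the integral according to whether $|\alpha'|\le1$. Averaging over $s\in[2,3]$ bounds $\alpha(t)^2e^{-V(t)}$ by the right-hand side of \eqref{eqn:1d}. Integrating in $t$ proves \eqref{eqn:1d}.

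Fix $i$ with $\tau_i>0$, and write $p_i=a_i\cdot\zeta$. The vector $z=A^{-1}a_i/\sqrt{\tau_i}$ satisfies $z^\top Az=1$ and $a_i\cdot z=\sqrt{\tau_i}$. Consider the lines $x_0+tz$ with $u_i(x_0)=0$, which partition $\RR^n$. On each line $u_i=\sqrt{\tau_i}\,t$, and $V(t)=U(x_0+tz)$ satisfies $V''\le1$ by Lemma~\ref{lem:breg}. We apply \eqref{eqn:1d} to
\[
 \alpha=\min\{1,|p_i|/\sqrt{\tau_i}\},\qquad\text{for which}\qquad|\alpha'|\le\tau_i^{-1}|a_i^\top ZA^{-1}a_i| .
\]
Since $\tau_i\le2$, we have $\tau_i^2\alpha^2\le\tau_ip_i^2\le2p_i^2\omega(u_i)$ where $|t|\ge1$. We also have $\tau_ip_i^2\le\tau_i^2\alpha^2+2p_i^2\omega(p_i)$ everywhere. Integrating over the lines and summing over $i$ gives
\[
 \int\sum_i\tau_ip_i^2\ud\mu\le C\int\Bigl(G(x,x+\zeta)+\sum_{i:\,\tau_i>0}\tau_i^2\,\ell\bigl(\tau_i^{-1}a_i^\top ZA^{-1}a_i\bigr)\Bigr)\ud\mu .
\]

We bound the last sum pointwise. Write $Z=\sum_j\lambda_jq_jq_j^\top=Z_1+Z_2$ with orthonormal $q_j$, where $Z_1$ collects the eigenvalues with $|\lambda_j|\le1$. We have $\ell(s+t)\le4s^2+2|t|$. By Lemma~\ref{lem:norm}, $|A^{-1}a_i|^2\le8\tau_i$ and $\sum_i\tau_ia_ia_i^\top\preceq2I$. Hence
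\begin{align*}
 \sum_i(a_i^\top Z_1A^{-1}a_i)^2&\le8\sum_i\tau_i|Z_1a_i|^2\le16\sum_{|\lambda_j|\le1}\lambda_j^2,\\
 \sum_i\tau_i|a_i^\top Z_2A^{-1}a_i|&\le\sum_{|\lambda_j|>1}|\lambda_j|\sum_i\tau_i|a_i\cdot q_j|\,|a_i\cdot A^{-1}q_j|\le16\sum_{|\lambda_j|>1}|\lambda_j| .
\end{align*}
Since $\ell(\lambda)\le4(\lambda-\log(1+\lambda))$ for $\lambda>-1$, the sum is at most $C\mathcal R(Z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
First let $\rho$ be regular with a smooth density, and write $H=H(\rho)$ and $W=W_2(\rho,\mu)$. The Brenier map $S=x+\zeta$ from $\mu$ to $\rho$ is a smooth diffeomorphism, since both densities are smooth and positive on $\RR^n$ \cite{CF}. With $Z=\nabla\zeta$, the change of variables formula gives
\[
 H=\int\bigl(D_U(S(x),x)+\zeta\cdot\nabla U-\log\det(I+Z)\bigr)\ud\mu .
\]
We have $\zeta,\nabla U\in L^2(\mu)$ and $\tr Z\ge-n$. Integration by parts against a cutoff and Fatou's lemma therefore give $\int\tr Z\ud\mu\le\int\zeta\cdot\nabla U\ud\mu$. Hence $H\ge\int(D_U(S(x),x)+\mathcal R(Z))\ud\mu$. Write $p_i=a_i\cdot\zeta$. By Lemmas~\ref{lem:breg} and~\ref{lem:hardy}, there is a universal $C_2\ge1$ such that
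\begin{equation}\label{eqn:key}
 \mathcal G:=\int\Bigl(\zeta^\top N\zeta+G(x,S(x))+\sum_i\tau_ip_i^2\Bigr)\ud\mu\le C_2(H+c_0W^2).
\end{equation}

We next prove Talagrand's inequality. Distinguishing whether $p_i^2\le n^{-1/2}$ shows that $n^{-1/2}p_i^2\le n^{-1}+p_i^2\omega(p_i)$. Together with \eqref{eqn:norm} this gives
\[
 \frac13|\zeta|^2\le\zeta^\top N\zeta+\sum_i\tau_ip_i^2+2G(x,S(x))+1 ,
\]
so $W^2\le6\mathcal G+3$. Put $K=12C_2$ and assume $c_0\le1/(4K)$. Then \eqref{eqn:key} implies
\[
 W^2\le KH+6 .
\]
To remove the additive constant, let $\mathcal I$ be the Fisher information of $\rho$ relative to $\mu$. Since $\nabla^2U\succeq-2c_0I$, the HWI inequality \cite{OV} gives
\[
 H\le W\sqrt{\mathcal I}+c_0W^2\le K\mathcal I+\frac{W^2}{2K}\le K\mathcal I+\frac H2+\frac14 .
\]
Thus $H\le2K\mathcal I+\frac12$. By homogeneity and density,
\begin{equation}\label{eqn:defLSI}
 \operatorname{Ent}_\mu(g^2)\le8K\int|\nabla g|^2\ud\mu+\frac12\int g^2\ud\mu\qquad\text{for all }g\in H^1(\mu).
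\end{equation}
If $g$ vanishes on a set of measure at least $\frac12$, then $\operatorname{Ent}_\mu(g^2)\ge\log2\int g^2\ud\mu$ by Jensen's inequality. We apply \eqref{eqn:defLSI} to the positive and negative parts of a function with median zero. As $\log2>\frac12$, this yields a Poincar\'e inequality with a universal constant. A Poincar\'e inequality and \eqref{eqn:defLSI} imply a logarithmic Sobolev inequality, with a constant depending only on theirs \cite[Proposition 5.1.3]{BGL}. By the Otto--Villani theorem \cite{OV},
\begin{equation}\label{eqn:T2}
 W_2^2(\rho,\mu)\le C_3H(\rho)\qquad\text{for all }\rho,
\end{equation}
with a universal constant $C_3$. We now fix $c_0=\min\{1/(4K),1/(4C_3)\}$.

The first inequality in \eqref{eqn:T} is \eqref{eqn:T2}. The third follows from it, because $D_U(T(x),x)\ge-c_0|\theta|^2$ by \eqref{eqn:breg}.

For the second, \eqref{eqn:key} and \eqref{eqn:T2} show that the integral of $G$ against the optimal coupling of $\rho$ and $\mu$ is at most $2C_2H(\rho)$ when $\rho$ is smooth and regular. For a general regular $\rho$, mollify $\mathrm d\rho/\mathrm d\mu$ and normalize. The entropies converge, and the optimal couplings converge weakly \cite[Theorem 5.20]{Vil}. Since $G$ is continuous and nonnegative, the bound passes to the limit. Finally, $r_i\ge1$ and $\tanh^2\le\omega$, so
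\[
 \sum_i\frac{(\theta\cdot F_i(x))^2}{r_i}\le\sum_i(a_i\cdot\theta)^2\tanh^2u_i(x)\le G(x,T(x)).
\]
Thus \eqref{eqn:T} holds with $m=2/C_3$ and $b=2C_2$.
\end{proof}

\subsection{Simulation of the process}\label{sec:sim}
By \eqref{eqn:main} and Pinsker's inequality, $k=O(\log(n/\varepsilon))$ flights give total variation error at most $\varepsilon/2$. We simulate them by Poisson thinning.

Write $A=\sum_{j=1}^p\Omega_j^2P_j$, where $P_j$ are the spectral projections, and set
\[
 z_{ij}=a_i\cdot P_jv+\mathrm i\,\Omega_j\,a_i\cdot P_jx\in\mathbb C .
\]
Between jumps $\dot z_{ij}=\mathrm i\Omega_jz_{ij}$, so we store the constants $e^{-\mathrm i\Omega_jt}z_{ij}$. From them $u_i(x)$ and $a_i\cdot v$ can be computed at any time in $O(p)$ operations, and these two numbers determine the rates and laws of the jumps of $\opJ_i$. An update of site $i$ adds a multiple of $a_i$ to $v$, and hence the same multiple of $a_l\cdot P_ja_i$ to $z_{lj}$.

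The total jump rate of site $i$ is at most $\bar\Lambda_i=2r_i+\sum_j|z_{ij}|$, which is constant between jumps. We propose updates at these rates and accept them with the appropriate probabilities. With a binary tree of partial sums of the $\bar\Lambda_i$, a rejected proposal costs $O(p+\log n)$.

\begin{lemma}\label{lem:prop}
The expected number of proposals in each flight is at most $Cn\sqrt{p/\delta_{\min}}$, where $\delta_{\min}=\min_i\delta_i$.
\end{lemma}

\begin{proof}
As $\gamma=1$, this number equals $\int\sum_i\bar\Lambda_i\ud\bar p$. Let $\mathcal E=|v|^2+x^\top Ax$. By \eqref{eqn:norm}, $\sum_{i,j}|z_{ij}|^2\le2\mathcal E/\delta_{\min}$, so
\[
 \sum_i\bar\Lambda_i\le6n+\sqrt{2np\,\mathcal E/\delta_{\min}} .
\]
Under $\mu$, the vector $A^{1/2}x$ has the law of $J^{1/2}\sigma+\xi$ with $\sigma\sim\nu$ and $\xi$ standard Gaussian. Since $|J^{1/2}\sigma|^2\le2n$, we get $\log\int e^{\mathcal E/8}\ud\pi\le Cn$. In every flight $\KL(\bar p\,\|\,\pi)\le H(\rho_0)\le n$, so entropy duality gives $\int\mathcal E\ud\bar p\le Cn$.
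\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
We diagonalize $J$ and $Q$, and compute the vectors $a_i$ in an eigenbasis of $A$. We also compute the matrices $(a_l\cdot P_ja_i)_{l,i}$, at total cost $O(n^3)$. Here $p=O(\log n)$ and $\delta_{\min}\ge n^{-1/2}$. An update costs $O(n\log n)$, and the initialization and each refreshment cost $O(n^2)$. By Lemma~\ref{lem:prop}, the rejected proposals cost $O(n^{5/4}\log^{3/2}n)$ per flight. By \eqref{eqn:main}, the expected total cost is $O(kn^2\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Let $\tau$ be the diagonal entry of $J$. We first shift the diagonal, which does not change $\nu$. If $\tau\Delta\le\frac12$, then $\|J\|\le\frac12$ because $|J_{ij}|\le\tau$, and we replace $J$ by $J+\frac12I$. Otherwise we replace $J$ by $J+c_*\tau I$. In both cases the new matrix satisfies \eqref{eqn:weak}, and its diagonal entry, again denoted by $\tau$, satisfies
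\[
 \tau\ge\frac1{2\Delta},\qquad J\succeq\frac{c_*}2\tau I .
\]
We take $A=\delta^{-1}I$ with $\delta=\tau+n^{-1/2}$. Then $p=1$ and $a_l\cdot a_i=J_{li}/\delta$. An update changes at most $\Delta$ of the stored numbers and costs $O(\Delta\log n)$. By Lemma~\ref{lem:prop}, each flight has $O(n\sqrt\Delta)$ proposals in expectation.

The vectors $a_i$ are never needed. The initial vector $(a_i\cdot x)_i$ has law $N(0,J)$, and after each refreshment $(a_i\cdot v)_i$ has law $N(0,J/\delta)$. Given $k+1$ independent draws from $N(0,J)$, the simulation thus has expected cost at most $\mathcal T=Ckn\Delta\log n$.

To draw from $N(0,J)$, we run the random scan Gibbs sampler for $N(0,J^{-1})$ and multiply its output by $J$. Each step costs $O(\Delta)$. By \cite{ALZ}, each step multiplies the relative entropy by at most $1-\lambda_{\min}(J)/(n\tau)\le1-c_*/(2n)$. Starting from $N(0,\tau^{-1}I)$, the initial relative entropy is $-\frac12\log\det(J/\tau)\le Cn$. Hence $O(n\log(n/\varepsilon))$ steps per draw allow all $k+1$ draws to be coupled with exact ones, outside an event of probability at most $\varepsilon^2/4$.

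To control the cost on that event, we stop the simulation and return an arbitrary configuration if its cost exceeds $4\mathcal T/\varepsilon$. Its expected cost is then at most $2\mathcal T$. By Markov's inequality, the total variation error is at most $\varepsilon/2+\varepsilon/4+\varepsilon^2/4\le\varepsilon$. Including the Gaussian draws, the expected running time is $O(n\Delta\log^2(n/\varepsilon))$.
\end{proof}

\end{document}
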